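# Universal (co)acting Hopf monoids by inverting twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agore, Gordienko and Vercruysse proved that universal comeasuring monoids, universal coacting bimonoids, universal coacting Hopf monoids and their duals exist in braided monoidal categories that need not be closed or locally presentable. We give a short, self-contained proof under slightly weaker hypotheses. The main simplification is in the Hopf case. To a bimonoid we freely adjoin a sequence of successive convolution inverses, and then we do so a second time. The second step is an epimorphism in the base category, so the antipode axioms follow by cancellation.

## 1. The theorem

### Conventions

Let $\mathcal C$ be a braided monoidal category with unit $I$ and braiding $c$. We suppress the associativity and unit constraints. A *homomorphism* is a morphism of monoids. The words *epic* and *monic* always refer to $\mathcal C$.

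We use only the following textbook facts (see [AM, §1.2]).

* Monoids form a monoidal category, with $\mu_{Q\otimes R}=(\mu_Q\otimes\mu_R)(1\otimes c_{R,Q}\otimes1)$. Dually, so do comonoids. A bimonoid is a comonoid in monoids, or equivalently a monoid in comonoids.
* Products of monoids are formed in $\mathcal C$.
* If $Q$ is a monoid, so is $Q^{\rm op}=(Q,\mu c,u)$. If $C$ is a comonoid, so is $C^{\rm cop}=(C,c\Delta,\varepsilon)$. Both constructions are functorial.
* The morphisms $C\to Q$ form an ordinary monoid $[C,Q]$, with product $f*g=\mu(f\otimes g)\Delta$ and identity $u\varepsilon$. Composition with a homomorphism or a comonoid map preserves products and identities, and hence inverses.

A Hopf monoid is a bimonoid $K$ for which $1_K$ has an inverse $S_K$ in $[K,K]$. Morphisms of Hopf monoids are bimonoid maps.

### Comeasurings and coactions

Let $\Omega$ be a set in which each $\omega$ is assigned a pair $(k,l)$ of nonnegative integers. An *$\Omega$-magma* is an object $A$ with a morphism $\omega_A:A^{\otimes k}\to A^{\otimes l}$ for each $\omega$. For a monoid $Q$ put

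$$m^Q_{Y,Z}=(1\otimes1\otimes\mu)(1\otimes c_{Q,Z}\otimes1):\ Y\otimes Q\otimes Z\otimes Q\to Y\otimes Z\otimes Q.$$

Given $\Omega$-magmas $A,A'$ and a morphism $\alpha:A\to A'\otimes Q$, define $\alpha^{[n]}:A^{\otimes n}\to A'^{\otimes n}\otimes Q$ by

$$\alpha^{[0]}=u,\qquad \alpha^{[n+1]}=m^Q(\alpha^{[n]}\otimes\alpha).$$

Then $\alpha$ is a *comeasuring* if

$$\alpha^{[l]}\,\omega_A=(\omega_{A'}\otimes1)\,\alpha^{[k]}\qquad\text{for all }\omega\in\Omega. \tag{1}$$

It is a *coaction* if moreover $A'=A$, $Q$ is a bimonoid, and $\alpha$ is a comodule structure. A morphism of comeasurings $\alpha\to\beta$ is a homomorphism $\varphi$ with $(1\otimes\varphi)\alpha=\beta$. For a morphism of coactions, $\varphi$ must be a bimonoid map.

For $\rho:A\to A'\otimes U$ and $f:U\to Q$, write $\rho_f=(1\otimes f)\rho$. We say that morphisms of this form are *supported by $\rho$*. One calls $\rho$ a *tensor epimorphism* if $\rho_f=\rho_g$ always implies $f=g$.

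### Hypotheses

* **(C1)** $\mathcal C$ has small products.
* **(C2)** $\mathcal C$ is cowellpowered and (Epi, ExtrMono)-structured. The latter means that every morphism is an epimorphism followed by an extremal monomorphism, and that these two classes have the diagonal fill-in property.
* **(C3)** Tensor products of epimorphisms are epic.
* **(C4)** Every object $X$ has a free monoid $\eta:X\to FX$.
* **(C5)** Every functor $Y\otimes-$ preserves nonempty small jointly monic families.
* **(C6)** Every object has a countable copower.

**Theorem.** *Assume (C1)–(C4).*

**(a)** *Assume (C5). Let $A,A'$ be $\Omega$-magmas and $\rho:A\to A'\otimes U$ a tensor epimorphism. If the category of comeasurings supported by $\rho$ is nonempty, it has an initial object $\alpha_0:A\to A'\otimes M$.*

**(b)** *Suppose in addition that $A'=A$, that $U$ is a comonoid, and that $\rho$ is a comodule structure. Then $\alpha_0$ exists, and $M$ has a unique comonoid structure making $\alpha_0$ a coaction. This coaction is initial among the bimonoid coactions supported by $\rho$.*

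**(c)** *Assume (C6). Then the inclusion of Hopf monoids into bimonoids has a left adjoint.*

**(d)** *Under the assumptions of (b) and (c), the category of Hopf monoid coactions supported by $\rho$ has an initial object.*

In the language of [AGV], parts (a), (b) and (d) lift the locally initial object $\rho$ to comeasurings, coactions and Hopf coactions. For coactions $\rho_f$, that paper asks $f$ to be a comonoid map. We shall see that this is automatic. The dual theorem is in §6.

## 2. Earlier work and what is new

Over a field, these universal objects go back to Sweedler [Sw], Manin [Ma] and Tambara [Tam]. The version with prescribed support is in [AGV2]. The left adjoint in (c), the *Hopf envelope*, is due to Takeuchi [Tak] and Manin.

For locally presentable base categories with further assumptions, see Porst [Po], Hyland, López Franco and Vasilakopoulou [HLV], and Großkopf and Vercruysse [GV]. There is a simpler description of the envelope for finite-dimensional bialgebras [AMS]. A one-sided version of Takeuchi's construction is available in symmetric categories whose tensor product preserves countable colimits [BFS].

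In the present generality, the only proof I know is that of Agore, Gordienko and Vercruysse [AGV]. Parts (a)–(d) contain, in order, their Theorem 4.24, Corollary 4.37, Theorem 4.6 and Corollary 4.43. Indeed:

* Their Properties 1, 3, 4\*, 5\* and 10 give (C1)–(C4).
* Their Property 2 gives (C6).
* Their Properties 5 and 8 give (C5). For a jointly monic family $Q\to Q_i$, they make both arrows in $Y\otimes Q\to Y\otimes\prod Q_i\to\prod(Y\otimes Q_i)$ monic.

Their separate results on the existence of supports are not needed for this theorem and are not treated here.

The hardest part of their proof is (c). They construct colimits of monoids and form the coproduct of the twisted bimonoids $B^{\mathrm{op}^{-n},\mathrm{cop}^n}$. They then impose the antipode relations by a coequalizer, a further free monoid and a further quotient. Finally they descend the comultiplication, counit and antipode to that quotient, referring to a diagram chase dual to Porst's "Crucial Lemma" [Po, Lemma 38].

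The proof below differs in three ways.

1. **No structure has to be descended to a quotient.** Sequences of successive convolution inverses can be multiplied and shifted, by the rule $(ab)^{-1}=b^{-1}a^{-1}$ (Lemma 3). A universal property then supplies the comultiplication and the candidate antipode.
2. **The antipode axioms follow by cancellation**, once the construction has been applied twice. Neither the Crucial Lemma nor its dual is needed.
3. **The same two short lemmas construct every object in the theorem.** We use no colimits of monoids, twisted bimonoids, equalizers or coequalizers. In particular, completeness is weakened to (C1), and countable cocompleteness to (C6).

Several ingredients are classical. Lemma 1 is Birkhoff's argument of taking an image in a product (compare [AHS, §16]). A variant of it is run three times in [AGV]. Lemma 2 abstracts the argument of Sweedler, Manin and Tambara. Adjoining one copy of the generators for each power of the antipode is Takeuchi's idea. Chirvăsitu [Ch, Theorem 3.2] used successive convolution inverses to show that the map from a bialgebra to its already constructed envelope is an epimorphism of bialgebras.

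## 3. Two lemmas on universal monoids

From now on assume (C1)–(C4). Let $X$ be an object, and let $\mathcal K$ be a class of morphisms from $X$ to monoids. The monoid structure of the target is part of the data.

A morphism $x:X\to M$ to a monoid *represents* $\mathcal K$ if, for every monoid $Q$, the map $\varphi\mapsto\varphi x$ is a bijection from the homomorphisms $M\to Q$ onto the members of $\mathcal K$ with target $Q$.

We call $\mathcal K$ *closed* if the following two conditions hold.

* If $f\in\mathcal K$ and $p$ is a homomorphism, then $pf\in\mathcal K$.
* If $(p_i)$ is a nonempty small jointly monic family of homomorphisms and all $p_if$ lie in $\mathcal K$, then $f\in\mathcal K$.

**Lemma 1.** *Every nonempty closed class $\mathcal K$ is represented by some $x:X\to M$. Moreover, every homomorphism $N\to M$ through which $x$ factors in $\mathcal C$ is epic.*

*Proof.* First, every homomorphism is an epic homomorphism followed by a monic one. To see this, factor it as $me$ by (C2). We have $m(e\mu)=\mu(m\otimes m)(e\otimes e)$, and $e\otimes e$ is epic. So there is a diagonal $\mu'$ with
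$$\mu'(e\otimes e)=e\mu,\qquad m\mu'=\mu(m\otimes m).$$
Since $m$ is monic, $\mu'$ and $eu$ satisfy the monoid axioms, and $e,m$ are homomorphisms.

Up to isomorphism, the epic homomorphisms $e_i:FX\to Q_i$ with $e_i\eta\in\mathcal K$ form a small set. This is because $\mathcal C$ is cowellpowered and, by (C3), $e_i$ determines the monoid structure of $Q_i$. Given $f\in\mathcal K$, extend it to $FX$ and factor the extension as above. Closedness shows that $f=me_i\eta$ for some $i$ and some homomorphism $m$. In particular the set is nonempty.

Now factor the homomorphism $(e_i):FX\to\prod Q_i$ as
$$FX\overset{e}{\twoheadrightarrow}M\rightarrowtail\prod Q_i,$$
and put $x=e\eta$. The projections $p_i:M\to Q_i$ are jointly monic and $p_ix=e_i\eta$. Hence $x\in\mathcal K$, and so $\varphi x\in\mathcal K$ for every homomorphism $\varphi$. Conversely, every $f\in\mathcal K$ has the form $(mp_i)x$. If homomorphisms $\varphi,\psi$ satisfy $\varphi x=\psi x$, then $\varphi e=\psi e$ by freeness, so $\varphi=\psi$. Thus $x$ represents $\mathcal K$.

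Finally, if $x$ factors through a homomorphism $N\to M$, then by freeness so does the epimorphism $e$. Hence $N\to M$ is epic. ∎

For a comonoid $U$ and morphisms $f:U\to Q$ and $g:U\to R$, put
$$f\boxtimes g=(f\otimes g)\Delta_U:\ U\to Q\otimes R.$$
The operation $\boxtimes$ is associative, with identity $\varepsilon_U:U\to I$.

**Lemma 2.** *Let $U$ be a comonoid, and let $x:U\to M$ represent a class that contains $\varepsilon_U$ and is stable under $\boxtimes$. Then the monoid $M$ has a unique bimonoid structure for which $x$ is a comonoid map. A homomorphism $\varphi$ from $M$ to a bimonoid is a bimonoid map if and only if $\varphi x$ is a comonoid map.*

*Proof.* There are unique homomorphisms $\Delta:M\to M\otimes M$ and $\varepsilon:M\to I$ with $\Delta x=x\boxtimes x$ and $\varepsilon x=\varepsilon_U$. The comonoid axioms are equations between homomorphisms out of $M$, so they can be tested on $x$. There they read
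$$(x\boxtimes x)\boxtimes x=x\boxtimes(x\boxtimes x),\qquad \varepsilon_U\boxtimes x=x=x\boxtimes\varepsilon_U.$$
Likewise, the equations $\Delta\varphi=(\varphi\otimes\varphi)\Delta$ and $\varepsilon\varphi=\varepsilon$ can be tested on $x$, where they say that $\varphi x$ is a comonoid map. ∎

## 4. Comeasurings and bimonoid coactions

Let $\mathcal K$ be the class of morphisms $f:U\to Q$ for which $\rho_f$ is a comeasuring. Since $\rho$ is a tensor epimorphism, $f\mapsto\rho_f$ identifies $\mathcal K$ with the comeasurings supported by $\rho$. A morphism $\rho_f\to\rho_g$ is then a homomorphism $\varphi$ with $\varphi f=g$.

**Proof of (a).** For a homomorphism $p$, induction and naturality of $c$ give $\rho_{pf}^{[n]}=(1\otimes p)\rho_f^{[n]}$. So composing with $1\otimes p$ turns the two sides of (1) for $\rho_f$ into the two sides of (1) for $\rho_{pf}$. By (C5), $\mathcal K$ is closed. Lemma 1 gives a representing morphism $x:U\to M$, and $\alpha_0=\rho_x$ is initial. ∎

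**Proof of (b).** The comodule axioms for $\rho$ give
$$\rho_{\varepsilon_U}=1_A,\qquad \rho_{f\boxtimes g}=(\rho_f\otimes1)\rho_g. \tag{2}$$
The identity $A\to A\otimes I$ is a comeasuring, so $\varepsilon_U\in\mathcal K$ and (a) applies.

Next we show that $\mathcal K$ is stable under $\boxtimes$. Let $\alpha:A\to A\otimes Q$ and $\beta:A\to A\otimes R$ be comeasurings, and put $\gamma=(\alpha\otimes1)\beta$. We have
$$m^{Q\otimes R}_{Y,Z}=(m^Q_{Y,Z}\otimes1_R)\,m^R_{Y\otimes Q,\,Z\otimes Q},$$
because by the hexagon axioms both sides equal
$$(1_{Y\otimes Z}\otimes\mu_Q\otimes\mu_R)(1_Y\otimes c_{Q,Z}\otimes c_{R,Q}\otimes1_R)(1_{Y\otimes Q}\otimes c_{R,Z}\otimes1_{Q\otimes R}).$$
Since $m^R$ is natural, induction gives $\gamma^{[n]}=(\alpha^{[n]}\otimes1)\beta^{[n]}$. Therefore
$$\gamma^{[l]}\omega_A=(\alpha^{[l]}\omega_A\otimes1)\beta^{[k]}=(\omega_A\otimes1\otimes1)\gamma^{[k]},$$
so $\gamma$ is a comeasuring. By (2), $\mathcal K$ is stable under $\boxtimes$.

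Finally, let $K$ be a bimonoid and $f:U\to K$ a morphism. By (2), the comodule axioms for $\rho_f$ read $\rho_{\Delta f}=\rho_{f\boxtimes f}$ and $\rho_{\varepsilon f}=\rho_{\varepsilon_U}$. Since $\rho$ is a tensor epimorphism, they hold exactly when $f$ is a comonoid map. So the coactions supported by $\rho$ correspond to the comonoid maps in $\mathcal K$, and (b) is Lemma 2. ∎

## 5. Hopf monoids

### Three convolution identities

Let $C$ be a comonoid and let $Q,R$ be monoids. Since $\mu c(f\otimes g)\Delta=\mu(g\otimes f)c\Delta$,
$$[C,Q^{\rm op}]\ \text{ is the opposite of the monoid }\ [C^{\rm cop},Q]. \tag{3}$$

The homomorphisms $i=1\otimes u:Q\to Q\otimes R$ and $j=u\otimes1:R\to Q\otimes R$ satisfy $\mu(i\otimes j)=1$ and $\mu(j\otimes i)=c$. So for $f:C\to Q$ and $g:C\to R$,
$$if*jg=(f\otimes g)\Delta,\qquad jg*if=(f\otimes g)c\Delta. \tag{4}$$

Dually, the comonoid maps $p=1\otimes\varepsilon$ and $q=\varepsilon\otimes1$ from $C\otimes C$ to $C$ satisfy $(p\otimes q)\Delta=1$ and $(q\otimes p)\Delta=c$. So for $f:C\to Q$,
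$$fp*fq=\mu(f\otimes f),\qquad fq*fp=\mu c(f\otimes f). \tag{5}$$

### Towers

Let $B$ be a bimonoid. For $n\ge0$, let $B_n$ be the comonoid $(B,c^n\Delta,\varepsilon)$, so that $B_{n+1}=B_n^{\rm cop}$.

**Definition.** A *tower* in a monoid $Q$ is a sequence of morphisms $f_0,f_1,\ldots:B\to Q$ such that $f_0$ is a homomorphism and, for each $n$, $f_{n+1}$ is the inverse of $f_n$ in $[B_n,Q]$.

Inverses are unique, so a tower is determined by its first term. The constant sequence $\varepsilon$ is a tower in $I$.

**Lemma 3.**

1. *If $(f_n)$ and $(g_n)$ are towers in $Q$ and $R$, then $f_0\boxtimes g_0$ is the first term of a tower in $Q\otimes R$.*
2. *If $(f_n)$ is a tower in $Q$, then $(f_{n+1})$ is a tower in $Q^{\rm op}$.*
3. *If $f:B\to K$ is a bimonoid map to a Hopf monoid, then $(S_K^nf)$ is a tower.*

*Proof.* 1. Put $h_n=(f_n\otimes g_n)c^n\Delta$. Then $h_0=f_0\boxtimes g_0$ is a homomorphism. By (4), $h_n=if_n*jg_n$ in $[B_n,Q\otimes R]$. Its inverse is $jg_{n+1}*if_{n+1}$, which equals $h_{n+1}$ by (4).

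2\. We first show:

> $(\dagger)$ If a homomorphism $f:B\to Q$ has an inverse $g$ in $[B,Q]$, then $g:B\to Q^{\rm op}$ is a homomorphism.

By (5), $f\mu_B=fp*fq$ in $[B\otimes B,Q]$. Since $\mu_B$, $p$ and $q$ are comonoid maps, taking inverses gives
$$g\mu_B=gq*gp=\mu c(g\otimes g).$$
Likewise, inverting $fu_B=u$ in $[I,Q]$ gives $gu_B=u$. This proves $(\dagger)$.

Thus $f_1:B\to Q^{\rm op}$ is a homomorphism. By (3), $f_{n+1}$ and $f_{n+2}$ are mutually inverse in $[B_n,Q^{\rm op}]$.

3\. Write $S=S_K$. The morphisms $f$ and $Sf$ are mutually inverse in $[B,K]$. By $(\dagger)$ applied to $1_K$, the morphism $S:K\to K^{\rm op}$ is a homomorphism. So it carries a pair of mutual inverses in $[B_n,K]$ to such a pair in $[B_n,K^{\rm op}]$, and hence in $[B_{n+1},K]$ by (3). The claim follows by induction. ∎

### Inverting once

**Lemma 4.** *Assume (C6). For every bimonoid $B$ there are a bimonoid $L$, a bimonoid map $t:B\to L$ and a homomorphism $S:L\to L^{\rm op}$ with the following properties.*

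* **(i)** *Homomorphisms out of $L$ are determined by their composites with $t$.*
* **(ii)** *$St$ is the inverse of $t$ in $[B,L]$.*
* **(iii)** *If every $S^nt$ factors through $t$ in $\mathcal C$, then $t$ is epic.*
* **(iv)** *Every bimonoid map from $B$ to a Hopf monoid equals $\varphi t$ for a unique bimonoid map $\varphi$.*

*Proof.* Regard a sequence of morphisms $B\to Q$ as one morphism $X\to Q$, where $X=\coprod_{n\ge0}B$ in $\mathcal C$. Towers are defined by equations between morphisms with target $Q$. Composing with a homomorphism $\varphi$ turns these equations for $(f_n)$ into those for $(\varphi f_n)$. So towers form a nonempty closed class. By Lemma 1, it is represented by a tower $(t_n)$ in a monoid $L$. Put $t=t_0$.

A tower is determined by its first term, so $t$ represents the class of first terms of towers. This gives (i). That class contains $\varepsilon$ and is stable under $\boxtimes$ by Lemma 3(1). Hence Lemma 2 makes $L$ a bimonoid and $t$ a bimonoid map. Together with Lemma 3(3), it also gives (iv).

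By Lemma 3(2), $(t_{n+1})$ is a tower in $L^{\rm op}$. So there is a homomorphism $S:L\to L^{\rm op}$ with $St_n=t_{n+1}$ for all $n$. Thus $t_n=S^nt$, which gives (ii). Finally, (iii) is the last assertion of Lemma 1, applied to the homomorphism $t$. ∎

### Inverting twice

**Proof of (c).** Apply Lemma 4 to $B$, obtaining $(L,t,S)$. Apply it again to $L$, obtaining $(H,t',S')$:
$$B\xrightarrow{\ t\ }L\xrightarrow{\ t'\ }H.$$

By (ii), both $S't't$ and $t'St$ are inverse to $t't$ in $[B,H]$, so they are equal. Since $S't'$ and $t'S$ are homomorphisms $L\to H^{\rm op}$, property (i) gives
$$S't'=t'S.$$
Hence $S'^{\,n}t'=t'S^n$ for all $n$, and **$t'$ is epic** by (iii).

Since $t'$ is a comonoid map, (ii) gives
$$(1_H*S')\,t'=t'*S't'=u\varepsilon\,t',\qquad (S'*1_H)\,t'=S't'*t'=u\varepsilon\,t'.$$
Cancelling $t'$ shows that $S'$ is an antipode, so $H$ is a Hopf monoid.

By (iv), used twice, every bimonoid map from $B$ to a Hopf monoid factors through $t't$ by a unique bimonoid map. Thus $B\mapsto H$ is the required left adjoint. ∎

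Over a field, $L$ is the usual presentation of the Hopf envelope, so the second application changes nothing. Its role is to replace the argument that extends the antipode identities from the generators to all of $L$.

**Proof of (d).** Let $r:M\to H$ be the reflection given by (c). Then $(1\otimes r)\alpha_0=\rho_{rx}$ is a coaction, since $rx$ is a comonoid map in $\mathcal K$.

Let $K$ be a Hopf monoid. By (b), the coactions of $K$ supported by $\rho$ correspond bijectively to the bimonoid maps $M\to K$. By (c), these correspond bijectively to the bimonoid maps $\varphi:H\to K$. The coaction corresponding to $\varphi$ is $(1\otimes\varphi)\rho_{rx}$. So $\rho_{rx}$ is initial. ∎

The proof of (b) uses the hypotheses on $\mathcal C$ only for the existence of $\alpha_0$. The proof of (d) uses only $\alpha_0$ and the left adjoint. So the conditional statements [AGV, Theorems 4.35 and 4.42], valid in any braided monoidal category, are proved as well.

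## 6. Measurings and actions

Let $\mathcal C'$ be the opposite category of $\mathcal C$, with $X\otimes'Y=Y\otimes X$ and braiding $c'_{X,Y}=c_{X,Y}$. Passing from $\mathcal C'$ to $\mathcal C$ interchanges monoids with comonoids, preserves bimonoids and Hopf monoids, and interchanges the two arities of each $\omega$. Comeasurings become measurings $P\otimes A\to A'$, coactions become actions, and tensor epimorphisms become tensor monomorphisms.

Suppose $\mathcal C'$ satisfies the hypotheses of the relevant part of the Theorem, and let $\psi:V\otimes A\to A'$ be a tensor monomorphism in $\mathcal C$. Applying the Theorem to $\mathcal C'$ gives the following.

* **(a′)** The category of measurings of the form $\psi(f\otimes1)$ has a terminal object if it is nonempty.
* **(b′)** If $A'=A$, $V$ is a monoid and $\psi$ is a module structure, that terminal measuring exists. Its comonoid has a unique monoid structure making it an action. This action is terminal among bimonoid actions of that form.
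* **(c′)** The inclusion of Hopf monoids into bimonoids has a right adjoint.
* **(d′)** In the situation of (b′) and (c′), there is a terminal Hopf monoid action of that form.

These contain, respectively, Theorem 5.19, Corollary 5.24, Theorem 5.10 and Corollary 5.28 of [AGV].
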